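\documentclass[12pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\QZl}{\mathbb Q_l/\mathbb Z_l}
\newcommand{\Hn}{H^3_{\mathrm{nr}}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\KG}{K^{hG}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\per}{per}
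\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{Degree three unramified cohomology of Severi--Brauer varieties of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the function field of a surface over a finite field $\FF$ of characteristic $p$, and let $X$ be a Severi--Brauer variety over $K$. The group $\Hn(K(X)/\FF,\QZl(2))$, $l\neq p$, was shown to vanish by Parimala and Suresh when $X$ is a conic and $p\ne2$, and by Pirutka when the index of $X$ is a prime different from $p$. We prove that it vanishes for every $X$ and every prime $l$, including $l=p$. We also obtain a local-global principle for divisibility in $H^3(K,\QZ(2))$ by an arbitrary Brauer class.
\end{abstract}

\section{Introduction}

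Fix a finite field $\FF$ of characteristic $p$. All fields and schemes are over $\FF$. For a prime $l\ne p$ put $\QZl(2)=\varinjlim\mu_{l^r}^{\otimes2}$, and put $\mathbb Q_p/\Z_p(2)=\varinjlim W_r\Omega^2_{\log}[-2]$. Let $\QZ(2)$ be the direct sum over all primes. We abbreviate $H^3_\et(-,\QZ(2))$ to $H^3(-)$. For a field $E$ there is a cup product $\Br E\times E^*\to H^3(E)$, and $\alpha\cup f=0$ when $f$ is a reduced norm from an algebra of class $\alpha$. We use the following notions.
\begin{itemize}
\item[(i)] For a function field $E/k$, the group $\Hn(E/k)=\Hn(E/k,\QZ(2))$ consists of the classes in $H^3(E)$ which come from $H^3(R)$ for every discrete valuation ring $R\supset k$ with fraction field $E$. Away from $p$, this means that all residues vanish.
\item[(ii)] If $V/k$ is smooth, proper and integral, then $\Hn(k(V)/k)=H^0(V,\mathcal H^3)$, where $\mathcal H^3$ is the Zariski sheaf attached to $H^3$. For a projective space this group is $H^3(k)$ (see \cite{CTHK}).
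\item[(iii)] If $K$ is the function field of a surface over $\FF$, a valuation of $K$ is \emph{divisorial} if it is defined by a curve on some smooth projective model. We write $K_w$ for the henselization of $K$ at a valuation $w$. For a closed point $P$ of a model, $K_P$ is the fraction field of the henselized local ring $\OO_P^{\rm h}$.
\end{itemize}

From now on $K$ is the function field of a smooth, projective, geometrically integral surface $S$ over $\FF$. Parimala and Suresh \cite{PS} proved that $\Hn(K(X)/\FF,\QZl(2))=0$ for $l\neq p$ when $X$ is a conic over $K$ and $p\ne 2$. Pirutka \cite{P1} extended this to Severi--Brauer varieties whose index is a prime different from $p$. Both proofs rest on a local-global principle for divisibility by a Brauer class, which Pirutka \cite{P2} later proved for all classes of prime period $l\neq p$ when $\mu_l\subset K$. Recent work over finite fields has mostly concerned threefolds and one-cycles (see \cite{ScS}, \cite{TX}). Our aim is to remove all the hypotheses on the index and on the primes.

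\begin{theo}\label{main}
Let $K$ be the function field of a smooth, projective, geometrically integral surface over a finite field $\FF$. Let $X$ be the Severi--Brauer variety of any central simple $K$-algebra $A$. Then
$$\Hn(K(X)/\FF,\QZl(2))=0$$
for every prime $l$, including $l=\mathrm{char}\,\FF$.
\end{theo}

Throughout, $\alpha\in\Br K$ is the class of $A$. The proof also gives the following.

\begin{cor}\label{cormain}
The group $CH^2(X)$ is torsion free. For $\xi\in H^3(K)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\xi\in\alpha\cup K^*$;
\item[(ii)] $\xi_{K_v}\in\alpha\cup K_v^*$ for every divisorial valuation $v$;
\item[(iii)] $\xi_{K(X)}=0$.
\end{itemize}
\end{cor}

\begin{rem}
The theorem does not extend to all projective homogeneous varieties over $K$: it fails for certain quadrics of dimension three \cite{P3}. Over general fields $CH^2(X)$ can have torsion \cite{Kar}. If $V/\FF$ is a smooth projective model of $K(X)$, the theorem and \cite[2.2]{CTK} show that the cokernel of $CH^2(V)\otimes\Z_l\to H^4_\et(V,\Z_l(2))$ is torsion free for $l\ne p$.
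\end{rem}

In prime index, every class in $\Hn(K(X)/K)$ comes from $H^3(K)$, and this is the starting point of \cite{PS} and \cite{P1}. It can fail when the index exceeds the period. We therefore replace $H^3(K)$ by a larger group $\KG_0(A)$, obtained from the $K$-theory of $A\otimes\bar\FF$ by Galois descent, from which all unramified classes do come (section 2). In section 3 we show that an element of $\KG_0(A)$ with unramified image comes from a module locally at each divisorial valuation. The theorem then follows from a local-global principle for $\KG_0(A)$, which is proved in section 4. Related uses of \'etale or topological twisted $K$-theory appear in \cite{KL}, \cite{An} and \cite{Ho}.

\section{Comparison between the unramified cohomology of a Severi--Brauer variety and the $K$-theory of the algebra}

A bar denotes base change to $\bar\FF$. Let $G=\mathrm{Gal}(\bar\FF/\FF)$, with Frobenius $\sigma$. For a discrete $G$-module $M$, the group $H^1(G,M)$ embeds in $M/(\sigma-1)M$, the group $H^2(G,M)$ is zero if $M$ is torsion, and $H^s(G,M)=0$ for $s\geq3$.

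For a presheaf of spectra $\mathbf E$ on the small \'etale site of $\Spec\FF$, let $\mathbf E^{hG}$ be its hypercohomology spectrum \cite[\S1]{Th}. This functor preserves fibre sequences and filtered colimits. If $\bar{\mathbf E}$ is the stalk, there is a spectral sequence with three columns
\begin{equation}\label{ss}
H^s(G,\pi_t\bar{\mathbf E})\Longrightarrow\pi_{t-s}\mathbf E^{hG},
\end{equation}
whose only differentials are $d_2:(\pi_t\bar{\mathbf E})^G\to H^2(G,\pi_{t+1}\bar{\mathbf E})$.

For a coherent algebra $\cB$ on a noetherian scheme, let $\mathbf K(\cB)$ be the presheaf sending $\FF'$ to the nonconnective $K$-theory of perfect complexes over $\cB\otimes_\FF\FF'$. Put
$$\KG_i(\cB)=\pi_i\,\mathbf K(\cB)^{hG}.$$
A class in $\KG_0(\cB)$ is \emph{algebraic} if it comes from $K_0(\cB)$. The groups $\KG_i$ inherit from $K$-theory Morita invariance, continuity, the localization sequence for hereditary orders, and the Mayer--Vietoris sequence for Nisnevich squares (\cite{TT}, \cite[5.15]{CM}). If $B$ is a central simple algebra, the \emph{rank} of a $B$-module is its dimension divided by $\deg B$. This identifies $K_0(B)$ with $\ind(B)\Z$ and defines $\rk:\KG_0(B)\to K_0(\bar B)^G\subset\Z$.

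Recall (\cite{K1}, \cite{K3}) that for $V$ smooth over a field, $H^{i+2}_\et(V,\Z(2))=H^i(V,\cK_2)$ for $i=0,1$, and there is an exact sequence
\begin{equation}\label{kahn}
0\to CH^2(V)\to H^4_\et(V,\Z(2))\to H^0(V,\mathcal H^3)\to0 .
\end{equation}
For a field $E$, Hilbert's theorem 90 and (\ref{ss}) thus give
$$\KG_0(E)=\Z\oplus H^2(G,K_2(\bar E)),\qquad H^2(G,K_2(\bar E))=\mathrm{Ker}[H^3(E)\to H^3(\bar E)].$$
Since $H^2(G,-)$ is right exact, the last group is generated by corestrictions of classes $\chi\cup a\cup b$, with $\FF'/\FF$ finite, $\chi\in H^1(\FF',\QZ)$ and $a,b\in(E\otimes\FF')^*$. Let $R$ be a discrete valuation ring of $E$ with residue field $k$. The boundary map
$$\partial:\KG_0(E)\to\KG_{-1}(k)=H^2(G,\bar k^*)\subset\Br k$$
is zero on $\Z$ and is induced by the tame symbol on the other summand. Up to sign it is the usual residue (Kato's residue \cite{Ka2} on the $p$-part), and it kills the classes which come from $H^3(R)$.

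If $E$ splits a central simple algebra $B$, Morita equivalence gives a homomorphism
$$\rho_E:\KG_0(B)\to\KG_0(E)\to H^3(E).$$
It is natural in $E$ and kills algebraic classes. We write $\rho$ when $E$ is the function field of the Severi--Brauer variety. Replacing $A$ by $M_3(A)$ replaces $K(X)$ by a purely transcendental extension, so in proving Theorem \ref{main} we may assume that $\dim X\geq2$.

The first lemma is essentially due to Peyre \cite{Pe} and Kahn \cite{K2}. We include a proof which covers the $p$-part. Let $h$ be the hyperplane class over a separable closure.

\begin{lem}\label{sb}
Let $Y$ be a Severi--Brauer variety of dimension $\geq2$ and class $\beta$ over a field $L$. Then $H^0(Y,\cK_2)=K_2(L)$, and there is an exact sequence
$$0\to H^1(Y,\cK_2)\to L^*\xrightarrow{\ \beta\cup\ }H^3(L)\to H^4_\et(Y,\Z(2))\xrightarrow{\deg}\Z,$$
where $z$ becomes $\deg(z)h^2$ over a separable closure $L_s$. Moreover $\per\beta$ divides $2\deg(z)$ for all $z$.
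\end{lem}

\begin{proof}
Let $f:Y\to\Spec L$. The cone $C$ of $\Z(2)_\et\to Rf_*\Z(2)_\et$ has no cohomology sheaves in degrees $\leq2$. In degrees $3$ and $4$ they are $L_s^*\cdot h$ and $\Z h^2$. So $H^3(L,C)=L^*$ and $H^4(L,C)\subset\Z h^2$. The analogous boundary map in weight one sends $h$ to $\pm\beta$, so by multiplicativity the boundary map $L^*\to H^3(L)$ is $\pm\beta\cup{}$. This gives the first two assertions.

The projection $p_1:Y\times Y\to Y$ is a projective bundle, with relative hyperplane class $\eta=h_2-h_1$. On its generic fibre, the image of $p_2^*z-p_1^*z$ in $H^0(\mathcal H^3)$ is constant and vanishes at the diagonal point. By (\ref{kahn}), $p_2^*z-p_1^*z$ lies in
$$CH^2(Y\times Y)=CH^2(Y)\oplus\Pic(Y)\eta\oplus\Z\eta^2 .$$
Over $L_s$ it equals $\deg(z)(2h_1\eta+\eta^2)$. Hence $2\deg(z)h\in\Pic Y=\per(\beta)\Z h$.
\end{proof}

We shall use the following facts about a field $F$ of transcendence degree two over $\bar\FF$ and a central simple $F$-algebra $B$.
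\begin{itemize}
\item[(A)] The period of $B$ equals its index (de Jong \cite{dJ}; \cite{L1}, \cite{SdJ} for the $p$-part).
\item[(B)] The map $\Nrd:K_1(B)\to F^*$ is bijective. It is onto because $F$ is a $C_2$ field, and injective by \cite{Y}.
\end{itemize}
Also $H^3(F)=0$. For the $p$-part this follows from (B), since that part is generated by cup products $\beta\cup f$.

\begin{prop}\label{comp}
\begin{itemize}
\item[(i)] For every separable algebraic extension $L/K$ there is an exact sequence, natural in $L$,
$$L^*\xrightarrow{\ \alpha\cup\ }H^3(L)\xrightarrow{\ \iota\ }\KG_0(A_L)\xrightarrow{\ \rk\ }\per(\alpha_L)\Z\to0,$$
and $\rho(\iota\xi)=\xi_{L(X)}$.
\item[(ii)] The image of $\rho:\KG_0(A)\to H^3(K(X))$ contains $\Hn(K(X)/K)$.
\end{itemize}
\end{prop}

In particular, $\iota\xi$ is algebraic if and only if $\xi\in\alpha\cup L^*$.

\begin{proof}
By continuity we may assume that $L/K$ is finite. We write $A,X$ for $A_L,X_L$ and put $n=\per\alpha_L$. Truncating the Zariski sheaf of $K$-theory spectra gives a fibre sequence and a map
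$$\mathbf S\to\mathbf K(X)\to\mathbf{Pic},\qquad \mathbf S\to\mathbf M,$$
of presheaves on $\Spec\FF$, where
$$\mathbf S=R\Gamma_\Zar(X,\tau_{\geq2}\mathbf K),\quad \mathbf{Pic}=R\Gamma_\Zar(X,\tau_{\leq1}\mathbf K),\quad \mathbf M=R\Gamma_\Zar(X,\cK_2)[2].$$
The stalk of $\mathbf{Pic}$ has $\pi_0=H^0(\bar X,\Z)\oplus\Pic\bar X$, $\pi_1=\bar L^*$, and no other homotopy. By Hilbert 90, $\pi_0\mathbf{Pic}^{hG}=\Z\oplus\Pic X$. Next consider
$$R\Gamma_\Zar(\bar X,\cK_2)[-2]\leftarrow R\Gamma_\Zar(\bar X,\Z(2))\to R\Gamma_\et(\bar X,\Z(2)).$$
The left map is bijective on $H^2,H^3,H^4$. The right map is bijective on $H^2,H^3$ and injective on $H^4$. By (\ref{ss}) we get an injection
\begin{equation}\label{inj}
\pi_0\mathbf M^{hG}\hookrightarrow H^4_\et(X,\Z(2)),
\end{equation}
compatible with pull-back along $\Spec L(X)\to X\to\Spec L$. Finally, the tautological bundle defines $j:\mathbf K(A)\to\mathbf K(X)$. It sends a module of rank $r$ to a form of $\OO(-1)^r$, and is the Morita equivalence at the generic point.

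\emph{The image of the rank.} If $x$ has rank $r$, the image of $j(x)$ in $\Pic X$ is $-rh$, so $n$ divides $r$. This argument works over any field. Conversely, $n\in K_0(\bar A)^G$ by (A). By (B), the map $\mathbf K(A)\to\mathbf{Pic}$ is bijective on $\pi_1$ of the stalks. It sends $n$ to $(n,-nh)$, which is defined over $L$. Hence $d_2(n)=0$, and $n$ is a rank.

\emph{The kernel of the rank.} By (B), $H^1(G,K_1(\bar A))=0$, so this kernel is the cokernel of
$$d_2^A:K_1(\bar A)^G\to H^2(G,K_2(\bar A)).$$
The map $j$ induces the reduced norm $\Nrd:K_2(\bar A)\to H^0(\bar X,\cK_2)=K_2(\bar L)$. Its kernel dies over a finite splitting field, so it is torsion. It is onto by (B), because $\Nrd(a\cdot b)=\{\Nrd a,b\}$ for $a\in K_1(\bar A)$ and $b\in\bar L^*$. Thus $H^2(G,K_2(\bar A))=H^2(G,K_2(\bar L))=H^3(L)$. This defines $\iota$, and $\rho(\iota\xi)=\xi_{L(X)}$ by construction.

To find the image of $d_2^A$, let $\mathbf P$ be the fibre of $\mathbf K(A)\oplus\mathbf K(L)\to\mathbf K(X)\to\mathbf{Pic}$. It maps to $\mathbf S$, hence to $\mathbf M$. We have $\pi_2\bar{\mathbf P}=K_2(\bar A)\oplus K_2(\bar L)$, which maps to $\pi_2\bar{\mathbf M}=K_2(\bar L)$ by $(\Nrd,\mathrm{id})$. The group $\pi_1\bar{\mathbf P}\simeq K_1(\bar A)$ consists of the pairs $(a,\Nrd(a)^{-1})$. Over a separable closure, such a pair maps to $\Nrd(a)\cdot([\OO(-1)]-1)$ in $K_1$, hence to $\pm\Nrd(a)\cdot h$ in $H^1(\cK_2)$. By (B) and Lemma \ref{sb}, $\pi_1\bar{\mathbf P}\to\pi_1\bar{\mathbf M}$ is bijective. As $d_2$ vanishes on $K_1(\bar L)^G=L^*$, naturality shows that $d_2^A$ has the same image in $H^3(L)$ as the corresponding differential for $\mathbf M$. That image is the kernel of $H^3(L)\to\pi_0\mathbf M^{hG}$. It equals $\alpha\cup L^*$ by (\ref{inj}) and Lemma \ref{sb}. This proves (i).

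For (ii), take $L=K$. Let $x$ have rank $r$, and let $\cL\in\Pic X$ be the determinant of $j(x)$. The class $j(x)-[\cL]-(r-1)$ lifts to $\pi_0\mathbf S^{hG}$. Through (\ref{inj}), a lift gives a class $c(x)\in H^4_\et(X,\Z(2))$ whose generic value is $\rho(x)$. Put $y=1-[\OO(-1)]$. Over a separable closure, $j(x)-[\cL]-(r-1)$ equals
$$r(1-y)-(1-y)^r-(r-1)=-\tbinom r2y^2+\cdots,$$
so $\deg c(x)=\pm\binom r2$. The integers $\binom n2$ and $\binom{-n}2$ generate the group $\{m\in\Z: n\mid 2m\}$. By (i) and Lemma \ref{sb}, $H^4_\et(X,\Z(2))$ is therefore generated by $H^3(K)$ and the classes $c(x)$. We conclude by (\ref{kahn}).
\end{proof}

\begin{cor}\label{glob}
Let $Z$ be an algebraic extension of $\FF(t)$ and let $\Omega$ be a central simple $Z$-algebra.
\begin{itemize}
\item[(i)] Every class in $\KG_0(\Omega)$ is algebraic.
\item[(ii)] If $Z'/Z$ is an extension such that $\mathrm{Ker}[\Br Z\to\Br Z']$ is generated by $[\Omega]$, then $\KG_{-1}(\Omega)\to\KG_{-1}(Z')$ is injective.
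\end{itemize}
\end{cor}

\begin{proof}
By Tsen's theorem $K_i(\bar\Omega)=K_i(\bar Z)$. Here $H^1(G,K_0)=H^1(G,K_1)=0$, and $H^2(G,K_2)\subset H^3(Z)=0$. So $\KG_0(\Omega)$ and $\KG_{-1}(\Omega)$ are the kernel and cokernel of $d_2:\Z\to\Br Z$. We saw above that ranks are divisible by the period, which equals the index by class field theory. This gives (i), and shows that $d_2(1)$ has the same order as $[\Omega]$. Since $d_2(1)$ dies in $\Br Z'$, it generates the same subgroup as $[\Omega]$. This gives (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

We need three theorems of Kato, all of which include the $p$-part.
\begin{itemize}
\item[(K1)] For $v$ divisorial, the residue $\partial_v:H^3(K_v)\to\Br\kappa(v)$ is bijective. For $w$ of rank two, the residue followed by the local invariant is an isomorphism $H^3(K_w)\simeq\QZ$, compatible with corestriction (\cite{Ka1}, \cite{Ka2}).
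\item[(K2)] For $\xi\in H^3(K)$ and a closed point $P\in S$, the sum of the local invariants of the classes $\partial_C\xi$, over all branches at $P$ of all curves $C\subset S$, is zero \cite[1.7]{Ka3}.
\item[(K3)] A class in $H^3(K)$ with zero residue along every curve of $S$ is zero (\cite[0.7]{Ka3}; see also \cite{CTSS}).
\end{itemize}

We begin with a local statement.

\begin{lem}\label{local}
Let $x\in\KG_0(A)$ be such that $\rho(x)\in\Hn(K(X)/\FF)$. Then $x_{K_v}$ is algebraic for every divisorial valuation $v$.
\end{lem}

\begin{proof}
Let $R$ be the valuation ring of $K_v$, with uniformizer $\pi$ and residue field $k$. Let $\Delta$ be the division algebra underlying $A_{K_v}$. Let $\Lambda$ be its maximal order, $J$ the radical of $\Lambda$, $\Omega=\Lambda/J$, and $Z$ the centre of $\Omega$. We view $x$ in the middle term of the localization sequence
$$\KG_0(\Lambda)\to\KG_0(\Delta)\xrightarrow{\ \partial\ }\KG_{-1}(\Omega).$$

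\emph{Step 1: $\partial x=0$.} Choose an $R$-basis $(e_i)$ of $\Lambda$ and indeterminates $t=(t_i)$. Put $R'=R[t]_{(\pi)}$. Then $\Lambda'=\Lambda\otimes_RR'$ is a valuation ring of the division algebra $\Delta(t)$, with residue algebra $\Omega(t)$. The element $u=\sum t_ie_i$ generates a maximal subfield $E$ of $\Delta(t)$. Let $R_E=E\cap\Lambda'$, a discrete valuation ring with residue field $k_E\subset\Omega(t)$.

Since $[k:k^p]=p$, a maximal subfield of $\Omega$ is generated over $k$ by one element. Hence the reduction $u_0$ of the generic element $u$ generates over $k(t)$ a maximal subfield of $\Omega(t)$, and this subfield must be $k_E$. So $k_E=Z(t)(u_0)$. The $e_i$ span $\Omega$ over $Z$, so this is the function field of the variety of pairs formed by a vector $(t_i)$ and an eigenline of $\sum t_ie_i$. That variety is a vector bundle over the Severi--Brauer variety of $\Omega$. By Amitsur's theorem and Corollary \ref{glob}, $\KG_{-1}(\Omega)\to\KG_{-1}(k_E)$ is injective.

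Extension of scalars to $\Lambda'$, followed by restriction to $R_E$, is an exact functor on finitely generated $\Lambda$-modules which preserves torsion modules. On $\Delta$-modules it is base change to $E$ followed by Morita equivalence, because $E$ is a maximal subfield. The same holds for $\Omega$-modules and $k_E$. So the image of $\partial x$ in $\KG_{-1}(k_E)$ is the residue of $\rho_E(x)$.

Now $E(X)$ is purely transcendental over $E$. A Gauss extension of the valuation of $E$ restricts to a discrete valuation of $K(X)$, at which $\rho(x)$ is unramified. So the residue of $\rho_E(x)$ dies in a purely transcendental extension of $k_E$, and is zero. Thus $\partial x=0$.

\emph{Step 2: $H^1(G,K_1(\bar\Lambda))=0$.} The group $M=K_1(\bar\Lambda)$ is a quotient of $\bar\Lambda^*$. Let $M_0$ be the image of $1+\bar J$, and for $i\geq1$ let $M_i$ be the image of $1+\pi^i\bar\Lambda$. Then $M/M_0=K_1(\bar\Omega)=\bar Z^*$ has trivial $H^1$. The map $\sigma-1$ is onto on each $(J^a/J^{a+1})\otimes\bar\FF$, hence on $M_0/M_i$. Therefore $H^1(G,M_i)\to H^1(G,M)$ is onto for every $i$.

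Choose units $a_1,\dots,a_r$ of $\bar\Lambda$ which span $\bar\Delta$. The morphism
$$\mathrm{GL}_1(\bar\Delta)^r\to\mathrm{SL}_1(\bar\Delta),\qquad(g_j)\mapsto\prod_j a_jg_ja_j^{-1}g_j^{-1}$$
is smooth at the identity, since the image of its differential is $[\bar\Delta,\bar\Delta]$, the space of elements of reduced trace zero. By the implicit function theorem over the henselian factors of $\bar K_v$, every element of reduced norm $1$ close to $1$ is a product of commutators in $\bar\Lambda^*$. So $\Nrd$ is injective on $M_i$ for some $i$. As $\Nrd$ is smooth, $\Nrd(M_i)\supset1+\pi^{i'}\bar R$ for some $i'\geq i$. The inverse image of $1+\pi^{i'}\bar R$ in $M_i$ contains $M_{i'}$. It is isomorphic to $1+\pi^{i'}\bar R$, which has trivial $H^1$ by Hilbert 90. Hence $H^1(G,M)=0$.

\emph{Step 3.} By Step 1, $x$ lifts to $\KG_0(\Lambda)$. We have $K_0(\Lambda)=K_0(\Omega)$ and $K_0(\bar\Lambda)=K_0(\bar\Omega)$. By Corollary \ref{glob}(i), after subtracting an algebraic class we may assume that the lift vanishes in $K_0(\bar\Lambda)$. By Step 2 it then comes from $H^2(G,K_2(\bar\Lambda))$. So $x=\iota\xi$, where $\partial_v\xi$ lies in the image of the map induced on $H^2(G,-)$ by
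$$K_2(\bar\Lambda)\to K_2(\bar\Delta)\xrightarrow{\Nrd}K_2(\bar K_v)\to\bar k^*.$$
This composite is killed by $\deg\Delta$, because $\deg\Delta\cdot\Nrd$ is restriction of scalars, which sends $K_2(\bar\Lambda)$ to $K_2(\bar R)$. It factors through a torsion module, so it induces zero on $H^2(G,-)$. Hence $\partial_v\xi=0$, and $\xi=0$ by (K1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\in\Hn(K(X)/\FF)$. By Proposition \ref{comp}(ii), $\theta=\rho(x)$ with $x\in\KG_0(A)$. By Lemma \ref{local}, $x$ is algebraic at every divisorial valuation. By Theorem \ref{lg} below, $x$ is algebraic. Hence $\theta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
We may again assume that $\dim X\geq 2$. Clearly (i) implies (iii). In view of Proposition \ref{comp}(i), Lemma \ref{local} applied to $\iota\xi$ shows that (iii) implies (ii), and Theorem \ref{lg} shows that (ii) implies (i). A torsion class in $CH^2(X)\subset H^4_\et(X,\Z(2))$ has degree zero, so by Lemma \ref{sb} it comes from some $\xi\in H^3(K)$. This $\xi$ satisfies (iii), hence (i), and so the class is zero.
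\end{proof}

\section{The local-global principle in arbitrary index}

\begin{theo}\label{lg}
Let $A$ be a central simple $K$-algebra and let $x\in\KG_0(A)$. The following are equivalent:
\begin{itemize}
\item[(i)] $x$ is algebraic;
\item[(ii)] $x_{K_v}$ is algebraic for every divisorial valuation $v$ of $K$.
\end{itemize}
\end{theo}

The proof has three parts. Proposition \ref{points} passes from divisorial valuations to closed points, Proposition \ref{descent} controls the rank of $x$, and Proposition \ref{div} treats classes of rank zero. The proofs in \cite{PS}, \cite{P1} and \cite{P2} use Saltman's classification of ramification points, which concerns prime period different from $p$. We use instead the following lemma, whose last part is due to Kato \cite{Ka1}.

\begin{lem}\label{val}
Let $w$ be a valuation of $K$ whose residue field $\kappa$ is algebraic over $\FF$. Let $\Gamma$ be its value group, let $L=K_w$, and let $\beta\in\Br L$ have period $n$.
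\begin{itemize}
\item[(i)] The index of $\beta$ is $n$.
\item[(ii)] Suppose that $w$ has rank one and $H^3(L)\neq0$. Then $\kappa$ is finite and $\Gamma\simeq\Z^2$. If $w(s),w(t)$ is a basis of $\Gamma$, every class in $H^3(L)$ has the form $\chi\cup s\cup t$ with $\chi\in H^1(\kappa,\QZ)$. Every class killed by $n$ lies in $\beta\cup L^*$.
\item[(iii)] If $w$ has rank two and $\beta\cup f=0$, then $f$ is a reduced norm for $\beta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The valuation extends to the division algebra $\Delta$ of class $\beta$. Since $\kappa$ is algebraic over $\FF$, the residue algebra of $\Delta$ is a field, cyclic of some degree $e$ over $\kappa$. It lifts to an unramified subfield $L_1\subset\Delta$. Let $C$ be the centralizer of $L_1$ and let $m$ be its degree, so that $\ind\beta=em$. As $C$ and $L_1$ have the same residue field, $C$ remains a division algebra, with the same value group $\Gamma_C$, over the maximal unramified extension $L\bar\FF$ \cite{Mo}. By (A), $m$ divides $n$. By (B), $m\Gamma_C=\Gamma$.

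Choose $g\in\Delta^*$ inducing a generator $\tau$ of $\mathrm{Gal}(L_1/L)$. Then $g^e\in C$ and
$$\pm m\beta=(L_1/L,\tau,\Nrd_C(g^e)).$$
To see this, write $C\otimes_{L_1}L_s=\mathrm{End}(V)$. For $\gamma\in\mathrm{Gal}(L_s/L)$ inducing $\tau^i$, $0\leq i<e$, lift $\mathrm{Int}(g^i)\otimes\gamma$ to a semilinear automorphism of $V$. The factor system of these lifts is the product of a cocycle representing $\pm\beta$ and the cyclic factor system defined by $g^e$. Taking determinants gives the formula.

Write $n=jm$. Then $\Nrd_C(g^e)^j$ is a norm from $L_1$, so $jme\,w(g)\in e\Gamma$, that is, $w(g^j)\in\Gamma_C$. Hence $g^j$ is the product of an element of $C$ and a unit of $\Delta$. Both act trivially on the residue field, which is commutative. So $e$ divides $j$, and $n=em$.

(ii) As $H^3(\bar L)=0$, the group $H^3(L)$ is generated by corestrictions of classes $\chi\cup a\cup b$ from constant field extensions. These extensions have value group $\Gamma$, and $\chi\cup u=0$ for every unit $u$. So cup product induces a surjection
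$$H^1(\kappa,\QZ)\otimes\textstyle\bigwedge^2\Gamma\to H^3(L).$$
Thus $\Gamma$ has rational rank two. By \cite{Ab}, $\Gamma\simeq\Z^2$ and $\kappa$ is finite. This proves the first two assertions, and shows that $H^3(L)$ is a quotient of $\QZ$. It remains to see that $\beta\cup L^*$ has exponent $n$. Passing to multiples of $\beta$, it suffices to show that $\beta\cup L^*\neq0$ when $n=l$ is prime. We may compute in $H^3(L,\Z/l(2))$, which injects in $H^3(L)$.

If $l\neq p$, the tame Galois group of $L$ is that of $\kappa((s))((t))$. The pairing of $H^2(L,\mu_l)$ with $H^1(L,\mu_l)$ is therefore perfect.

Let $l=p$. After blowing up, we may take for $s,t$ regular parameters at the centre of $w$, and assume that this centre has residue field $\kappa$. The completion $\hat L$ is the field of series $\sum c_\mu\mu$, where $c_\mu\in\kappa$ and the Laurent monomials $\mu$ in $s,t$ satisfy $w(\mu)\to+\infty$. Since $L$ is henselian, $\beta_{\hat L}\neq0$. Write forms as $\sum\mu\,\omega_\mu$, where $\omega_\mu$ is in the exterior $\kappa$-algebra on $\dlog s,\dlog t$. Let $\Phi$ raise the coefficients of a form, in this basis, to the power $p$. Then
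$$H^{i+1}(\hat L,\Z/p(i))=\Omega^i_{\hat L}/(d\Omega^{i-1}_{\hat L}+(\Phi-1)\Omega^i_{\hat L}).$$
For $i=2$, the trace to $\FF_p$ of the constant coefficient is well defined on this quotient.

Represent $\beta$ by a $1$-form $\omega$. The part with $w(\mu)>0$ lies in the image of $\Phi-1$, so we may assume that $\omega$ is a finite sum with $w(\mu)\leq0$. Using $\Phi-1$ and $d$, we may also assume that every $\mu\neq1$ which occurs is not a $p$-th power and satisfies $\omega_\mu\wedge\dlog\mu\neq0$. If only $\mu=1$ occurs, one of the two coefficients of $\omega_1$ has nonzero trace, so $\beta\cup s$ or $\beta\cup t$ is nonzero. Otherwise take the $\mu$ of least value which occurs, and put $f=1+c\mu^{-1}$ with $c\in\kappa$. The constant term of $\omega\wedge\dlog f$ is $-c\,\omega_\mu\wedge\dlog\mu$. Its trace is nonzero for a suitable $c$, and then $\beta\cup f\neq0$.

(iii) We use induction on $n$, for all finite extensions of $L$ at once. Let $l$ be a prime dividing $n$. By (i), $(n/l)\beta$ has index $l$. Since its product with $f$ is zero, $f$ is a reduced norm for it (\cite[12.2]{MS}, and \cite{Gi} if $l=p$). So $f=N_{L'/L}(f')$, where $L'/L$ has degree $l$ and splits $(n/l)\beta$. By (K1) and the projection formula, $\beta_{L'}\cup f'=0$. By induction $f'$ is a reduced norm for $\beta_{L'}$, so $f$ is one for $\beta$.
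\end{proof}

\begin{prop}\label{points}
Let $x\in\KG_0(A)$ be algebraic at every divisorial valuation. After finitely many blow-ups of closed points of $S$, the class $x_{K_P}$ is algebraic for every closed point $P\in S$.
\end{prop}

\begin{proof}
Call $P$ \emph{bad} if $x_{K_P}$ is not algebraic. We first show that each model has finitely many bad points. Over a dense open set, $A$ extends to an Azumaya algebra and $x$ extends. At a point $P$ of this set the algebra splits over $\OO^{\rm h}_P$. Modulo algebraic classes, $x_{K_P}$ then comes from $H^2(G,K_2(\OO_P^{\rm h}\otimes\bar\FF))$. This group is generated by corestrictions of classes $\chi\cup a\cup b$ with $a,b$ units, and these vanish in $H^3(K_P)$. So $P$ is not bad. Next let $C$ be a curve, with valuation $v$. The class $x$ is algebraic over a finite subextension of $K_v$, and this subextension embeds in $K_P$ for almost all $P\in C$. This proves finiteness.

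Blow up the bad points, and repeat. A bad point lies over a bad point. If the process does not stop, K\"onig's lemma gives an infinite chain $P_0,P_1,\dots$ of infinitely near bad points. The union of their local rings is the ring of a valuation $w$ with residue field $\kappa$ algebraic over $\FF$ \cite{Ab}, and $L=K_w$ is the union of the $K_{P_i}$. By continuity $x_L$ is not algebraic. We derive a contradiction.

If $w$ has rank two, then $L$ contains $K_v$ for a divisorial $v$, and $x_L$ is algebraic. Suppose that $w$ has rank one, and let $n=\per\alpha_L$. By Lemma \ref{val}(i) and Proposition \ref{comp}, $x_L-\iota\xi$ is algebraic for some $\xi\in H^3(L)$. We may assume $\xi\ne0$. By Lemma \ref{val}(ii), $\xi=\chi\cup s\cup t$ with $s,t\in K^*$. For $i$ large, the following hold:
\begin{itemize}
\item $P_i$ has residue field $\kappa$;
\item over $K_{P_i}$, the class $n\alpha$ is zero and $x-\iota(\chi\cup s\cup t)$ is algebraic;
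\item $s$ and $t$ are units times monomials in regular parameters $s',t'$ at $P_i$.
\end{itemize}
The matrix of exponents is unimodular, because $w(s),w(t)$ is a basis of $\Gamma$. So $\chi\cup s\cup t=\pm\chi\cup s'\cup t'$ over $K_{P_i}$. Let $w'$ be the rank two valuation defined by the curve $s'=0$ and the point $P_i$. The field $K_{w'}$ contains $K_{P_i}$, and $x$ is algebraic over it. So over $K_{w'}$ the class $\chi\cup s'\cup t'$ is divisible by $\alpha$, and is killed by $n$. Its double residue is $\pm\chi$, so $n\chi=0$. By Lemma \ref{val}(ii), $\xi\in\alpha\cup L^*$. Thus $x_L$ is algebraic.
\end{proof}

An \emph{order} on $S$ is a coherent torsion free $\OO_S$-algebra with central simple generic fibre. The next proof follows Lieblich's strategy \cite{L1}, \cite{L2} of applying the Lang--Weil estimates to a geometrically irreducible family of twisted sheaves. Obstructions are reduced by elementary transformations, as in \cite{dJ}. An analogous descent theorem for one-cycles is due to Koll\'ar and Tian \cite{KT}. Since the order is arbitrary and the rank may be divisible by $p$, we do not prove that the parameter space is smooth, only that it is locally irreducible.

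\begin{prop}\label{descent}
Let $\cB$ be an order on $S$ with generic fibre $B$. The rank of every class in $K_0(\bar\cB)^G$ is divisible by $\ind B$.
\end{prop}

\begin{proof}
Put $k=\bar\FF$. A \emph{bundle} is a coherent, locally projective $\bar\cB$-module. As $S$ is projective, $K_0(\bar\cB)$ is the Grothendieck group of the exact category of bundles. Every bundle is a direct summand of one defined over $\FF$, namely a sum of its conjugates, and bundles defined over $\FF$ have rank divisible by $\ind B$. So it suffices to treat a bundle $V$ with $[V]=[\sigma V]$.

By Heller's criterion \cite{He}, there are bundles $V_0,V_1,V_2$ such that $V\oplus V_0$ and $\sigma V\oplus V_0$ are both extensions of $V_2$ by $V_1$. Enlarging $V_0$ and $V_1$, we may assume that $V_0$ is defined over $\FF$. Put $W=V\oplus V_0$, of rank $r$. A line in $\mathrm{Ext}^1(V_2,V_1)$ gives a family of bundles over $\mathbb A^1_k$ containing $W$ and $\sigma W$. We must show that $\ind B$ divides $r$. Let $\cE=\mathcal End_{\bar\cB}(W)$, and let $[\cE,\cE]\subset\cE$ be the coherent subsheaf spanned by additive commutators.

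\emph{Step 1: after blowing up $S$ and modifying $W$, we may assume that $H^2(\bar S,[\cE,\cE])=0$, and that $W$ and $\sigma W$ still lie in one irreducible family.}

Let $\Sigma\subset S(k)$ be a finite $G$-stable set in the Azumaya locus of $\cB$. Let $b:S'\to S$ be its blow-up, with exceptional curves $E_P$. Over the completion at $P\in\Sigma$, Morita equivalence identifies $W$ with a free module of rank $r$. Choose surjections $q_P$ from these modules to $\OO_P/\mathfrak m_P^2$. Let $W'$ be the kernel of the resulting map from $b^*W$ to the sum of the modules corresponding to $\OO_{2E_P}$. In a suitable local basis,
$$W'=\OO(-2E_P)e_1\oplus\OO e_2\oplus\dots\oplus\OO e_r .$$
So $W'$ is a bundle over $b^*\bar\cB$. The choices of a point of $\mathbb A^1$ and of surjections $q_P$ for the corresponding bundle form an irreducible variety. The resulting family contains $W'$ and $\sigma W'$.

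Let $\cE'=\mathcal End(W')$. By Serre duality, $H^2([\cE',\cE'])$ is dual to $\mathrm{Hom}([\cE',\cE'],\omega_{\bar S'})$. By restriction to $\bar S\setminus\Sigma$, this is a subspace of the finite dimensional space $\mathrm{Hom}([\cE,\cE],\omega_{\bar S})$. Let $\lambda$ lie in this subspace, and let $\nu_i=e_i\otimes e_1^*$ for $i\geq2$. Since $\OO(2E_P)\nu_i\subset[\cE',\cE']$, the pull-back of $\lambda(\nu_i)$ lies in $\omega_{\bar S'}(-2E_P)=b^*\omega_{\bar S}(-E_P)$. Hence $\lambda(\nu_i)$ vanishes at $P$. As $q_P$ varies, the $\nu_i$ span the fibre $\mathfrak{sl}_r$ of $[\cE,\cE]$ at $P$. So any given $\lambda\neq0$ is excluded by one general point $P$ and a suitable $q_P$. Finitely many such choices exclude all $\lambda\neq0$. We complete the chosen points to a $G$-stable set, with arbitrary $q_P$ at the new points.

\smallskip
Fix a very ample $\OO(1)$ on $S$, and $m$ such that all members of our family are $m$-regular. Let $Q$ be the quasi-projective $\FF$-scheme parametrizing $m$-regular coherent $\cB$-modules $M$ with the Hilbert polynomial of $W$, together with a basis of $H^0(M(m))$. It is a locally closed subscheme of a Quot scheme. Let $q\in Q(k)$ be a point representing $W$.

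\emph{Step 2: $q$ lies on only one irreducible component of $\bar Q$.}

Let $T=k[s,t]/(s,t)^a$, for some $a$, and $T_0=T/(st)$. We claim that every deformation of $W$ over $T_0$ lifts to $T$. Deformations of a bundle are locally trivial, so those over $T$ are the Zariski torsors under $\mathcal U(T)=1+\cE\otimes\mathfrak m_T$, and likewise over $T_0$. Consider the subgroup sheaf
$$\mathcal G=\{u\in\mathcal U(T):\ \Nrd u(s,t)=\Nrd u(s,0)\cdot\Nrd u(0,t)\},$$
where reduced norms are taken at the generic point of $\bar S$. It surjects onto $\mathcal U(T_0)$, because $u\in\mathcal U(T_0)$ lifts to $u(s,0)u(0,t)$. Choose a chain of ideals $stT=I_0\supset I_1\supset\dots\supset0$ with quotients of dimension one, and put $\mathcal G_i=\mathcal G\cap(1+\cE\otimes I_i)$. Then $\mathcal G/\mathcal G_0=\mathcal U(T_0)$, and $\mathcal N_i=\mathcal G_i/\mathcal G_{i+1}$ is central in $\mathcal G/\mathcal G_{i+1}$.

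We may view $\mathcal N_i$ as a sheaf of subgroups of $\cE$, and its sections have reduced trace zero. For $g\in\cE^*$, $y\in\cE$ and $\epsilon\in I_i$, the group commutator of $g$ and $1+yg\otimes\epsilon$ lies in $\mathcal G_i$. It is congruent to $1+(gy-yg)\otimes\epsilon$ modulo $I_{i+1}$. Since $\cE$ is locally spanned by units, $\mathcal N_i\supset[\cE,\cE]$. The quotient is supported outside the Azumaya locus, so in dimension $\leq1$. Hence $H^2(\bar S,\mathcal N_i)=0$. Every $\mathcal U(T_0)$-torsor therefore lifts to a $\mathcal G$-torsor, which proves the claim. Since $H^1(W(m))=0$, bases lift too. So every local $k$-homomorphism $\OO_{\bar Q,q}\to T_0$ lifts to $T$.

Suppose that $q$ lies on two components. Then $f_1f_2=0$ for some non-nilpotent $f_1,f_2\in\OO_{\bar Q,q}$. Choose arcs $\OO_{\bar Q,q}\to k[[s]]$ and $\OO_{\bar Q,q}\to k[[t]]$ along which $f_1$ and $f_2$ respectively have finite orders $a_1$ and $a_2$. Take $a>a_1+a_2$. The two arcs define a homomorphism to $T_0$, which lifts to $T$. The images of $f_1,f_2$ in $T$ have orders at most $a_1,a_2$, so their product is nonzero. This is a contradiction.

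\emph{Step 3.} Let $Y$ be the component through $q$. Our irreducible family, with all choices of bases, gives an irreducible subset of $\bar Q$ containing $q$ and $\sigma q$. So $\sigma q\in Y$. But $\sigma Y$ is the only component through $\sigma q$, hence $\sigma Y=Y$. By the Lang--Weil estimates, $Q$ has a point over the extension of $\FF$ of degree $d$ for every large $d$. Such a point gives a $B$-module of rank $dr$. Therefore $\ind B$ divides $r$.
\end{proof}

The last ingredient generalizes the divisibility theorems of \cite{PS} and \cite{P2}. As there, we first find a function along the ramification divisor, and then control the rest of its divisor. Here we arrange that the rest is unibranch where it meets the ramification divisor, so that reciprocity applies.

\begin{prop}\label{div}
Let $\xi\in H^3(K)$. Suppose that $\xi\in\alpha\cup K_v^*$ for every divisorial valuation $v$, and that $\xi\in\alpha\cup K_P^*$ for every closed point $P\in S$. Then $\xi\in\alpha\cup K^*$.
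\end{prop}

\begin{proof}
Let $n=\per\alpha$. The hypothesis persists under blow-ups. So we may choose a nonempty simple normal crossings divisor $D=\sum D_i$ such that $\alpha\in\Br(S\setminus D)$ and $\xi$ has no residues outside $D$. Let $v_i$ be the valuation of $D_i$. Since reduced norms form an open subgroup of $K_{v_i}^*$, there is $m_i\geq1$ such that $\alpha\cup g=0$ over $K_{v_i}$ whenever $v_i(g-1)\geq m_i$. By weak approximation, there is $f_0\in K^*$ with $\xi=\alpha\cup f_0$ over every $K_{v_i}$.

\emph{Step 1: the nodes.} Let $P$ be a node of $D$, and write $\xi=\alpha\cup f_P$ over $K_P$. Each of the two branches $D_i$ at $P$ defines a rank two valuation $w$. The field $K_w$ contains $K_{v_i}$, and is the henselization of $K_P$ at that branch. By Lemma \ref{val}(iii), $f_0/f_P$ is a reduced norm over $K_w$. By weak approximation in $A_{K_P}$, we can multiply $f_P$ by a reduced norm so that $v_i(f_P/f_0-1)\geq m_i$ for both branches.

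Now blow up nodes repeatedly, replacing $D$ by its reduced inverse image, until the following holds: at each node above $P$, the element $f_P$ is a unit times a monomial in the equations of the two components. On an old component $D_i$ put $f_i=f_0$. For a new component $D_i$ above $P$ we have $K_P\subset K_{v_i}$; choose $m_i$ as before, and $f_i\in K^*$ with $v_i(f_i/f_P-1)\geq m_i$. In all cases $\xi=\alpha\cup f_i$ over $K_{v_i}$.

Put $F=\sum v_i(f_i)D_i$, $\cL=\OO_S(-F)\subset K$ and $D'=\sum m_iD_i$. The $f_i$ define a rational section $\phi$ of $\cL|_{D'}$, which is a generator at the generic points. At a node above $P$ it agrees, after henselization, with the generator $f_P$ of $\cL$. So $\phi$ is regular and is a generator at every node.

\emph{Step 2: construction of $f$.} Choose an ample line bundle $\mathcal M$ and a section $b$ of $\mathcal M$ which vanishes at the finitely many points where $\phi$ is not a generator, but at no node and no generic point of $D$. Let $\Sigma=D\cap\{b=0\}$. For $P\in\Sigma$, let $\mu_P>0$ and $e_P$ be the orders at $P$ of $b|_D$ and $\phi|_D$. Choose a prime $m$ which is larger than $|\Sigma|$, all $m_i$ and all $n\mu_P$. The scheme $(m+1)D\setminus\Sigma$ is affine, so $\phi$ lifts to a generator $\phi'$ of $\cL$ on it.

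Take $N$ large and such that each $\nu_P=e_P+nN\mu_P$ is prime to $m$. This is possible because each $P$ excludes one class modulo $m$. Put $\cL_N=\cL\otimes\mathcal M^{nN}$. At $P\in\Sigma$ choose formal coordinates $t,\pi$, with $D=\{\pi=0\}$, and trivialize $\cL$ and $\mathcal M$. By the binomial formula,
$$\phi'b^{nN}=\sum_{j=0}^m c_j(t)\pi^j,\qquad \mathrm{ord}\,c_0=\nu_P,\qquad\mathrm{ord}\,c_j\geq\nu_P-c,$$
with $c$ independent of $N$. In particular $\phi'b^{nN}$ is a regular section of $\cL_N$ on $(m+1)D$. Add to it a section of $\cL_N(-mD)|_D$ which vanishes at no point of $\Sigma$, and extend the sum to $a\in H^0(S,\cL_N)$. Both steps are possible for $N$ large, by Serre vanishing.

At $P\in\Sigma$ write $a=\sum a_j(t)\pi^j$. Then $a_0$ has order $\nu_P$ and $a_m$ is a unit. For $0<j<m$ and $N$ large,
$$\mathrm{ord}\,a_j\geq\nu_P-c>\nu_P(1-j/m).$$
So the Newton polygon of $a$ is the segment from $(0,\nu_P)$ to $(m,0)$. Since $\gcd(\nu_P,m)=1$, the series $a$ is irreducible. Thus $\dv(a)$ meets $D$ only in $\Sigma$, and has a single branch at each point of $\Sigma$. Put $f=a/b^{nN}\in K^*$, so that
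$$\dv(f)=F+\dv(a)-nN\dv(b).$$

\emph{Step 3: the residues of $\xi'=\xi-\alpha\cup f$.} Let $C\subset S$ be an integral curve. There are three cases.
\begin{enumerate}
\item $C=D_i$. Since $v_i(f/f_i-1)\geq m_i$, we have $\partial_C\xi'=0$.
\item $C$ lies neither in $D$ nor in $\dv(a)$. Then $\partial_C\xi'=\pm v_C(f)\,\alpha|_C$, which is zero because $n$ divides $v_C(f)$.
\item $C\subset\dv(a)$. Then $\partial_C\xi'$ is a multiple of $\alpha|_C$, so its local invariants vanish at the places lying over $S\setminus D$. Any other place is the unique branch of $\dv(a)$ at some $P\in\Sigma$. By the first two cases, all the other branches at $P$ contribute zero to the sum in (K2). So the invariant at this place vanishes too. By the Hasse principle for $\Br\FF(C)$, we get $\partial_C\xi'=0$.
\end{enumerate}
By (K3), $\xi'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lg}]
Only (ii)$\Rightarrow$(i) needs proof. By Proposition \ref{points} we may assume that $x_{K_P}$ is algebraic for all closed points $P\in S$. We first extend $x$ over a suitable order on $S$.

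We use the following consequence of continuity and of the Nisnevich Mayer--Vietoris sequence. Let $\cB$ be an order, $U\subset S$ a nonempty open set, and $y$ a generic point of $S\setminus U$. Put $S_y=\Spec\OO_y^{\rm h}$ and $U_y=S_y\setminus\{y\}$.
\begin{itemize}
\item[$(*)$] If the restriction to $U_y$ of a class in $\KG_0(\cB|_U)$ extends to $S_y$, then the class extends to an open set containing $U$ and $y$.
\end{itemize}

Let $\cA$ be a maximal order in $A$. The class $x$ extends over a dense open set. Every $A_{K_v}$-module contains a projective lattice. So by (ii) and $(*)$, $x$ extends to $\KG_0(\cA|_U)$, where $\Sigma=S\setminus U$ is finite.

Let $P\in\Sigma$. The order $\cA$ is hereditary on the Dedekind scheme $U_P$, and we have the localization sequence
$$\bigoplus_{\mathfrak p}\KG_0(\Omega_{\mathfrak p})\to\KG_0(\cA|_{U_P})\to\KG_0(A_{K_P}).$$
Here $\mathfrak p$ runs over the closed points of $U_P$, and $\Omega_{\mathfrak p}$ is the semisimple quotient of the fibre of $\cA$ at $\mathfrak p$. All classes on the left are algebraic by Corollary \ref{glob}(i). The class $x_{K_P}$ is algebraic, and $K_0(\cA|_{U_P})\to K_0(A_{K_P})$ is onto. So $x|_{U_P}$ is algebraic. Write it as the restriction of $[M_P]-[M'_P]$, where $M_P$ and $M_P'$ are coherent torsion free $\cA$-modules on $S_P$.

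These modules need not be projective at $P$, so we enlarge the order. The module $M_P\oplus M'_P$ is defined on an \'etale neighbourhood of $P$. Extend it to a coherent torsion free $\cA$-module on the normalization of $S$ in the function field of this neighbourhood, and let $W_P$ be its direct image on $S$. Then $M_P\oplus M_P'$ is a direct summand of $W_P|_{S_P}$. Put
$$W=\cA\oplus\bigoplus_{P\in\Sigma}W_P,\qquad\cB=\mathcal End_\cA(W)^{\rm op}.$$
The functor $\mathcal Hom_\cA(W,-)$ sends locally projective $\cA$-modules, and also $M_P$ and $M_P'$, to locally projective $\cB$-modules. It is a Morita equivalence at the generic point. By $(*)$, the image of $x$ in $\KG_0(\cB|_U)$ extends to $\KG_0(\cB)$. This gives a class of rank $\rk x$ in $K_0(\bar\cB)^G$.

By Proposition \ref{descent}, $\ind A$ divides $\rk x$. Subtracting an algebraic class, we may assume that $x$ has rank zero. By Proposition \ref{comp}(i), $x=\iota\xi$, where $\xi\in H^3(K)$ satisfies the hypotheses of Proposition \ref{div}. Hence $\xi\in\alpha\cup K^*$, and $x=0$.
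\end{proof}

\end{document}
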